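\documentclass{amsart}
\usepackage{amssymb,mathtools,array}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{prob}[introthm]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{introex}[introthm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}

\title{On rational members of the 95 families of Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct rational threefolds with terminal singularities in twenty of the 95 families of Fano weighted hypersurfaces, among them two families without an anticanonical pencil and one of volume $1/12$.
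\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the following question.

\begin{prob}\label{problem}
Which of the 95 families of Fano hypersurfaces $Z_d\subset\PP(1,a_1,a_2,a_3,a_4)$ contain a rational member with terminal singularities? Can this happen when $|-K_Z|$ does not even contain a pencil?
\end{prob}

\noindent
Here $a_1\le\dots\le a_4$ and $d=\sum a_i$, so that $-K_Z=\OO_Z(1)$, and the second question concerns the families with $a_1>1$. The list is due to Reid and Iano-Fletcher \cite{IF}, and we number it as in \cite{CPR}. Corti, Pukhlikov and Reid \cite{CPR} proved that a general member of each family is birationally rigid, hence irrational. Cheltsov and Park \cite{CP17} extended this to all quasi-smooth members.

For members with arbitrary terminal singularities, the problem has been studied mainly in the two Gorenstein families: quartics (No.~1) and sextic double solids (No.~3). Their nodal members are rigid if they are $\QQ$-factorial \cite{Mella, CP10}, but one extra Weil divisor can make them rational. The determinantal quartic is the classical example, and Kaloghiros \cite{Kal} studied non-factorial quartics systematically. Blanc and Lamy \cite{BL} obtained rational members of both families as anticanonical models of blowups of $\PP^3$ along smooth curves. Blowups of smooth curves only give Gorenstein varieties, so they reach no other family. Non-$\QQ$-factorial members of the other families are familiar as central models of Sarkisov links \cite{CPR}, but we know of no rational one in the literature with $a_1>1$.

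We answer the second question in the affirmative, and the first for twenty families.

\begin{introthm}\label{main}
Each of the families
\[
\text{No. } 1,\ 2,\ \dots,\ 12,\ 14,\ 15,\ 16,\ 19,\ 21,\ 22,\ 34,\ 53
\]
contains a rational Fano threefold $Z$ with terminal singularities and $\Cl(Z)\cong\ZZ^2$. In particular, there are rational terminal Fano threefolds
\begin{enumerate}
\item $Z_{12}\subset\PP(1,2,3,3,4)$ and $Z_{14}\subset\PP(1,2,2,3,7)$, for which $h^0(Z,-K_Z)=1$;
\item $Z_{24}\subset\PP(1,1,3,8,12)$, for which $(-K_Z)^3=1/12$.
\end{enumerate}
\end{introthm}

The list contains every family whose general member has only points of index at most $3$. The quasi-smooth members of the three families in (1) and (2) are birationally superrigid \cite{CP17}.

Our threefolds come from singular curves in $\PP^3$, and the proof takes place almost entirely on one K3 surface. We look for a surface $S$ with Du Val singularities and two polarizations: a Cartier divisor $H$ embedding it as a quartic in $\PP^3$, and a Weil divisor $h$ embedding it as $S_d\subset\PP(a_1,\dots,a_4)$. Extracting from $\PP^3$ a curve of class $4H-h$ on $S$ changes the normal sheaf of $S$ from $4H$ to $h$, provided that the curve has the right singularities. The next statement makes this precise.

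\begin{introprop}[=Proposition~\ref{prop:threefold}]\label{introprop}
Let $S\subset\PP^3$ be a quartic surface with singular points of types $A_{r_1-1},\dots,A_{r_s-1}$. Let $\tS$ be its minimal resolution, with exceptional chains $E_{i,1},\dots,E_{i,r_i-1}$. Let $D\in\Pic(\tS)$ have degree $1$ on the last curve of each chain and degree $0$ on the other exceptional curves, and set
\[
h=D+\sum_{i,j}\frac{j}{r_i}E_{i,j},\qquad C=4H-D-\sum_{i,j}(j+1)E_{i,j}.
\]
Suppose that $h$ is the pullback of an ample Weil divisor on $S$, that $h$ is not proportional to $H$, and that $|C|$ contains a smooth irreducible curve of positive degree. Then there is a rational terminal Fano threefold $Z$ with $\Cl(Z)\cong\ZZ^2$, and a nonzero $x_0\in H^0(Z,-K_Z)$, such that
\[
R(Z,-K_Z)/(x_0)\cong R(S,h).
\]
\end{introprop}

For $r_i=2$ and $3$, the curve singularities that occur here were treated through explicit equations by Prokhorov and Reid \cite[\S6]{PR} and by Ducat \cite{Ducat}, who also notes the one for $r_i=4$. They used curves with one such point to construct $\QQ$-Fano threefolds of Fano index $2$ and $3$. We use the minimal model program, which handles all $r_i$ at once. To pass from ampleness on $S$ to a small anticanonical morphism, we follow an argument given for smooth quartics by Araujo, Paiva and Zikas \cite[Section~3]{APZ}.

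The hypotheses of Proposition~\ref{introprop} depend only on the lattice $\Pic(\tS)$. We check them for one lattice per family, and compute $R(S,h)$ by restricting to a curve. Here are two cases.

\begin{introex}[No.~19]
The quartic $S$ has singularities $3A_1+4A_2$, and $H\cdot h=2$, $h^2=1/6$. The system $|C|$ is an elliptic pencil on $\tS$. A general member maps to a space curve of degree $14$ with three triple points and four quadruple points. The system $|h|$ is empty, and $|2h|$ consists of a rational curve through the four $A_2$ points. The section ring of $h$ on this curve is $\CC[z_1,z_2,t]/(t^3-f_4(z_1,z_2))$, with weights $3,3,4$. It follows that $Z$ is a hypersurface $Z_{12}\subset\PP(1,2,3,3,4)$.
\end{introex}

\begin{introex}[No.~53]
The quartic $S$ has singularities $2A_2+A_3$, and $h$ is the class of a twisted cubic through the three singular points, with $h^2=1/12$. The curve to be extracted has degree $13$ and geometric genus $5$, with points of multiplicities $4$, $4$ and $5$. The section ring of $h$ on the twisted cubic is the algebra of automorphic forms of the $(3,3,4)$ triangle group. This gives $Z_{24}\subset\PP(1,1,3,8,12)$.
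\end{introex}

The first question in Problem~\ref{problem} is not settled here for the other 75 families. Our construction is limited by the positivity of $C$, since a point of type $A_{r-1}$ lowers $C^2$ by $r^2-r+2$. The analysis in Section~\ref{sec:threefolds} is local over the singular points of $S$, so one may hope to reach more families by replacing $\PP^3$ with a terminal weighted projective space.

\medskip

Section~\ref{sec:K3} constructs the K3 surfaces and computes their section rings. Section~\ref{sec:threefolds} contains the birational geometry and proves Proposition~\ref{introprop}. Section~\ref{sec:main} deduces Theorem~\ref{main}.

\medskip

\paragraph{\textbf{Notation \& Conventions}}
The ground field is $\CC$. A Fano threefold is a normal projective threefold with $-K$ an ample $\QQ$-Cartier divisor; it need not be $\QQ$-factorial. For a $\QQ$-divisor $B$ on a normal projective variety $V$, we write $R(V,B)=\bigoplus_{n\ge0}H^0(V,\lfloor nB\rfloor)$. A \emph{root} of a lattice is a vector of square $-2$. Root lattices are negative definite, and for a vector $y$ in the span of one we put $\|y\|^2=-y^2$.

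\section{K3 surfaces with two polarizations}\label{sec:K3}

\subsection{Lattices and linear systems}

We use the following standard results.

\begin{thm}[{\cite[Corollary 1.12.3]{Nik}, \cite[Chapter 14]{Huy}}]\label{thm:nikulin}
Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$, with $\rho\le20$. If $\Lambda^*/\Lambda$ is generated by fewer than $22-\rho$ elements, then $\Lambda$ is the Picard lattice of a projective K3 surface.
\end{thm}

\begin{thm}[{\cite{SD}, \cite[Chapter 2]{Huy}}]\label{thm:SD}
Let $B$ be a divisor on a smooth K3 surface.
\begin{enumerate}
\item Suppose that $B$ is nef, that $B^2=4$, and that no class $F$ has $F^2=0$ and $F\cdot B\in\{1,2\}$. Then $|B|$ defines a birational morphism onto a normal quartic surface, contracting exactly the curves orthogonal to $B$.
\item If $B$ is nef and primitive with $B^2=0$, then a general member of $|B|$ is a smooth elliptic curve.
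\item If $B$ is nef with $B^2>0$, then either a general member of $|B|$ is smooth and irreducible, or $B\sim(\frac12B^2+1)F+F'$ with $F$ an elliptic curve and $F'$ a smooth rational curve.
\item If $B$ is an irreducible curve, then $\dim|B|=\frac12B^2+1$ and a general member of $|B|$ is smooth.
\end{enumerate}
\end{thm}

\subsection{The quartic surfaces}

Throughout this section we fix a row of Table~\ref{table}. It provides an integer $g$ and integers $r_1,\dots,r_s$; exponents in the table indicate repetitions.

\begin{table}[ht]
\[
\def\arraystretch{1.1}
\begin{array}{|c|l|c|r|l|c|c|}
\hline
\text{No.} & (a_1,a_2,a_3,a_4) & d & g & r_1,\dots,r_s & v=h^2 & C^2\\
\hline
2 & (1,1,1,2) & 5 & 2 & 2 & 5/2 & 22\\
3 & (1,1,1,3) & 6 & 2 & \text{none} & 2 & 26\\
\hline
4 & (1,1,2,2) & 6 & 1 & 2^3 & 3/2 & 20\\
5 & (1,1,2,3) & 7 & 1 & 2,3 & 7/6 & 20\\
6 & (1,1,2,4) & 8 & 1 & 2^2 & 1 & 24\\
8 & (1,1,3,4) & 9 & 1 & 4 & 3/4 & 18\\
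10 & (1,1,3,5) & 10 & 1 & 3 & 2/3 & 24\\
14 & (1,1,4,6) & 12 & 1 & 2 & 1/2 & 28\\
\hline
7 & (1,2,2,3) & 8 & 0 & 2^4,3 & 2/3 & 14\\
9 & (1,2,3,3) & 9 & 0 & 2,3^3 & 1/2 & 10\\
11 & (1,2,2,5) & 10 & 0 & 2^5 & 1/2 & 18\\
12 & (1,2,3,4) & 10 & 0 & 2^2,3,4 & 5/12 & 8\\
15 & (1,2,3,6) & 12 & 0 & 2^2,3^2 & 1/3 & 14\\
16 & (1,2,4,5) & 12 & 0 & 2^3,5 & 3/10 & 4\\
21 & (1,2,4,7) & 14 & 0 & 2^3,4 & 1/4 & 12\\
34 & (1,2,6,9) & 18 & 0 & 2^3,3 & 1/6 & 18\\
53 & (1,3,8,12) & 24 & 0 & 3^2,4 & 1/12 & 8\\
\hline
19 & (2,3,3,4) & 12 & -1 & 2^3,3^4 & 1/6 & 0\\
22 & (2,2,3,7) & 14 & -1 & 2^7,3 & 1/6 & 8\\
\hline
\end{array}
\]
\caption{The numerical data.}\label{table}
\end{table}

Let $N=\bigoplus_i A_{r_i-1}$, where the $i$-th summand has the chain of simple roots $E_{i,1},\dots,E_{i,r_i-1}$. Set $k=g+3$. We make $\Lambda=\ZZ H\oplus\ZZ D\oplus N$ into an even lattice by
\[
H^2=4,\quad H\cdot D=k,\quad D^2=2g-2,\quad H\cdot E_{i,j}=0,\quad
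D\cdot E_{i,j}=\begin{cases}1& j=r_i-1,\\ 0&\text{otherwise.}\end{cases}
\]
Define $h$ and $C$ by the formulas in Proposition~\ref{introprop}. Then $h$ is orthogonal to $N$, and
\[
v:=h^2=2g-2+\sum_i\Big(1-\frac1{r_i}\Big).
\]
In every row $\Delta:=k^2-4v>3$. Hence $H$ and $h$ are independent, and $\Lambda$ has signature $(1,\operatorname{rk}\Lambda-1)$.

Every $x\in\Lambda$ can be written uniquely as $x=aH+bh-y$, with $a,b\in\ZZ$ and $y\in b(h-D)+N$. We keep this notation, and call $e=x\cdot H=4a+kb$ the \emph{degree} of $x$. We have
\begin{equation}\label{eq:square}
4x^2=e^2-\Delta b^2-4\|y\|^2 .
\end{equation}
Up to sign, the $i$-th component of $h-D$ is the fundamental weight at one end of $A_{r_i-1}$. So $h-D$ is a shortest vector in its coset modulo $N$, and the Weyl group of $N$ permutes the shortest vectors transitively. In particular,
\begin{equation}\label{eq:coset}
b=\pm1\quad\Longrightarrow\quad\|y\|^2\ge v-D^2 .
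\end{equation}

\begin{lem}\label{lem:lattice}
Let $x\in\Lambda$ satisfy $x^2\ge-2$.
\begin{enumerate}
\item If $|e|\le2$, then $x\in N$.
\item If $e>0$, then $x\cdot h>0$.
\item If $g=0$ and $e=3$, then $x$ lies in the orbit of $D$ under the Weyl group of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $|b|\ge2$, then \eqref{eq:square} gives $4x^2\le4-4\Delta<-8$. If $|b|=1$, then \eqref{eq:coset} gives
\[
4x^2\le e^2-k^2+4D^2=e^2-(g-1)^2-16<-8 .
\]
So $b=0$. Then $e=4a$, which forces $a=0$.

(2) Suppose that $x\cdot h=ka+vb\le0$. Then $\Delta a=k(x\cdot h)-ve<0$ and $\Delta b=ke-4(x\cdot h)>0$. Therefore
\[
-2\le x^2\le(aH+bh)^2=ae+b(x\cdot h)\le-e,
\]
which contradicts (1).

(3) From $4a+3b=3$ we get $b\equiv1\pmod4$, and from \eqref{eq:square} we get $\Delta b^2\le17$. So $(a,b)=(0,1)$ and $\|y\|^2\le v+2=v-D^2$. Thus $y$ is a shortest vector in its coset.
\end{proof}

\begin{prop}\label{prop:quartic}
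There is a quartic surface $S\subset\PP^3$ with singular points of types $A_{r_1-1},\dots,A_{r_s-1}$ whose minimal resolution satisfies $\Pic(\tS)=\Lambda$. Here $H$ is the hyperplane class, the $E_{i,j}$ are the exceptional curves, and $h$ is the pullback of an ample Weil divisor on $S$. Every curve on $S$ has degree at least $3$.
\end{prop}

\begin{proof}
If $g\ge0$, then $\Lambda$ has rank at most $9$, so Theorem~\ref{thm:nikulin} applies. In general, the number of generators of the $p$-part of $\Lambda^*/\Lambda$ is the corank of the Gram matrix modulo $p$. This is at most $2$ plus the number of $r_i$ divisible by $p$. For No.~19 we get rank $13$ and at most $6$ generators. For No.~22 we get rank $11$ and at most $9$ generators. So in all cases $\Lambda=\Pic(\tS)$ for a K3 surface $\tS$.

By Lemma~\ref{lem:lattice}(1), the roots orthogonal to $H$ are those of $N$. Acting by reflections and by $-1$, we may assume that $H$ is nef and that the $E_{i,j}$ are the irreducible curves orthogonal to it. Lemma~\ref{lem:lattice}(1) and Theorem~\ref{thm:SD}(1) now give the quartic and the bound on degrees. The class $h$ is the pullback of the image of $D$ on $S$. This divisor is ample by Lemma~\ref{lem:lattice}(2), because $h^2>0$.
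\end{proof}

\subsection{The curve to be extracted}

Identify the $i$-th summand of $N$ with $\{z\in\ZZ^{r_i}\mid\sum z_j=0\}$, so that $E_{i,j}=\varepsilon_j-\varepsilon_{j+1}$ and $\|z\|^2=\sum z_j^2$. Evaluating on the simple roots shows that
\begin{equation}\label{eq:Cz}
C\cdot z=z_1-r_iz_{r_i}.
\end{equation}
In particular, $C\cdot E_{i,j}\ge0$. We have $C=4H-h-\theta$, where $\theta=\sum(j+1-j/r_i)E_{i,j}$. Therefore
\[
\|\theta\|^2=C\cdot\theta=\sum_i\Big(r_i^2-r_i+3-\frac1{r_i}\Big),\qquad
C^2=38-6g-\sum_i(r_i^2-r_i+2),
\]
and $C$ has degree $m:=13-g$. The values of $C^2$ are listed in Table~\ref{table}.

\begin{lem}\label{lem:nef}
The class $C$ is nef.
\end{lem}

\begin{proof}
Since $C^2\ge0$ and $m>0$, it suffices to show that $C\cdot x\ge0$ for every root $x$ of positive degree. Such a root has $e\ge3$.

We first leave No.~19 aside. Suppose that $C\cdot x=-t\le-1$. By the Hodge index theorem, the Gram determinant of $H,C,x$ is nonnegative. It equals $2m^2-8C^2-4t^2-2met-C^2e^2$, so
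\[
C^2(e^2+8)+2me+4\le2m^2 .
\]
If $g\ge1$, then $C^2\ge18$ and $m\le12$, so this is impossible. If $g=0$, it gives $e\le4$, except for No.~16, where it gives $e\le6$. For No.~22 all degrees are even, and it gives $e=4$.

Suppose that $g=0$ and $e=3$. Since $D$ is nonnegative on the simple roots, Lemma~\ref{lem:lattice}(3) shows that $x-D$ is a nonnegative combination of the $E_{i,j}$. Hence $C\cdot x\ge C\cdot D=14-\sum r_i>0$.

Suppose that $e=4$ and $b=0$. Then $x=H-y$ with $y\in N$ and $\|y\|^2=6$. If $y$ has a coordinate $\pm2$, it lies in one summand, with nonzero coordinates $\pm(2,-1,-1)$. In that case \eqref{eq:Cz} gives $C\cdot y\le2r_i+1\le11$. Otherwise $y$ has nonzero components in at most three summands, and each contributes at most $r_i+1$. In every row, any three of the $r_i$ add up to at most $10$. Thus $C\cdot y\le13\le m$, and $C\cdot x\ge0$.

The conditions $e=4a+kb$ and $\Delta b^2\le e^2+8$ leave only the following cases. Here $\lambda=(aH+bh)\cdot(4H-h)$, and $\|y\|^2$ is computed from \eqref{eq:square}.
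\[
\def\arraystretch{1.15}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{No.}&e&(a,b)&\lambda&\|y\|^2&\|\theta\|^2\\
\hline
16&5&(2,-1)&143/10&63/10&363/10\\
16&6&(3,-2),\ (0,2)&78/5,\ 117/5&16/5&363/10\\
22&4&(2,-2),\ (0,2)&37/3,\ 47/3&8/3&241/6\\
\hline
\end{array}
\]
In each case $C\cdot x\ge\lambda-\|y\|\,\|\theta\|>-1$, a contradiction.

It remains to treat No.~19, where $k=2$ and $\Delta=10/3$. Put $A=2H-\sum E_{i,j}$. Then $A^2=2$ and $A\cdot C=3$, and $A\cdot z=z_1-z_{r_i}$ on each summand of $N$. We claim that $A$ is ample. It is positive on the $E_{i,j}$, because $r_i\le3$. Let $x$ be a root with $e\ge3$ and $A\cdot x\le0$. The Cauchy--Schwarz inequality gives $4e^2\le14\|y\|^2$. By \eqref{eq:square}, this means that
\[
e^2\le56-\tfrac{70}{3}b^2 .
\]
As $e=4a+2b\ge3$, we must have $b=0$ and $e=4$. Then $x=H-y$ with $y\in N$ and $\|y\|^2=6$. The description of such $y$ above gives $A\cdot x\ge8-6>0$. This proves the claim.

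Suppose that $C$ is not nef. Reflecting repeatedly in $(-2)$-curves on which it is negative, we obtain a nef class $F\ne0$ with $F^2=0$ and $A\cdot F<3$. According as $A\cdot F$ is $1$ or $2$, the class $A-2F$ or $A-F$ is a root orthogonal to $A$. This contradicts the ampleness of $A$.
\end{proof}

\begin{prop}\label{prop:curve}
A general member of $|C|$ is smooth and irreducible.
\end{prop}

\begin{proof}
For No.~19, the class $C$ is primitive, since $C\cdot E_{i,1}=1$ when $r_i=3$. So Theorem~\ref{thm:SD}(2) applies.

In the other rows we must exclude a decomposition $C\sim(\frac12C^2+1)F+F'$ as in Theorem~\ref{thm:SD}(3). The curve $F$ has degree at least $3$. If $C^2\ge8$, we would get $m\ge15$, which is false. For No.~16 we would get $13=3H\cdot F+H\cdot F'$. Here $H\cdot F\ne3$ by Lemma~\ref{lem:lattice}(3), since $F^2\neq D^2$. So $F'$ has degree $1$, contradicting Proposition~\ref{prop:quartic}.
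\end{proof}

\subsection{The section ring of $h$}

We say that a graded domain has \emph{type} $(w_1,\dots,w_n;d)$ if it is the quotient of a polynomial ring with weights $w_1,\dots,w_n$ by one relation of degree $d$.

\begin{lem}\label{lem:lift}
Let $R$ be a finitely generated graded domain with $R_0=\CC$, and let $u\ne0$ be homogeneous of degree $w>0$. If $R/(u)$ has type $(w_1,\dots,w_n;d)$, then $R$ has type $(w,w_1,\dots,w_n;d)$.
\end{lem}

\begin{proof}
The ring $R$ is generated by $u$ and lifts of the $n$ generators of $R/(u)$. It is a domain of dimension $n$, so its ideal of relations is principal. The Hilbert series determines the degree of the relation.
\end{proof}

The next statement is part of Wagreich's classification of algebras of automorphic forms with three generators.

\begin{thm}[\cite{Wag}]\label{thm:wagreich}
Consider a row of Table~\ref{table} with $g\ge0$. Let $\Gamma$ be a smooth projective curve of genus $g$, and let $q_1,\dots,q_s\in\Gamma$ be distinct points. Then
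$R\big(\Gamma,K_\Gamma+\sum(1-1/r_i)q_i\big)$ has type $(a_2,a_3,a_4;d)$.
\end{thm}

\begin{prop}\label{prop:ring}
The ring $R(S,h)$ has type $(a_1,a_2,a_3,a_4;d)$.
\end{prop}

\begin{proof}
Put $B=\lfloor a_1h\rfloor$. If $g\ge0$, then $B=D$. If $g=-1$, then $B=2D+\sum_iE_{i,r_i-1}$. In the latter case $B\cdot E_{i,1}=1$ when $r_i=3$, and $B$ is orthogonal to the other exceptional curves. Moreover, $B^2=-2$ for No.~19 and $B^2=0$ for No.~22. So in all cases $B^2\ge-2$, $B\cdot E_{i,j}\ge0$ and $3\le H\cdot B\le5$.

By Riemann--Roch, $\dim|B|\ge\frac12B^2+1\ge0$. By the degree bound in Proposition~\ref{prop:quartic}, each member of $|B|$ has the form $\Gamma+E$, with $\Gamma$ irreducible and $E\ge0$ exceptional. If $E\neq0$, then $\Gamma^2=B^2-2B\cdot E+E^2<B^2$, so $\dim|\Gamma|<\dim|B|$. Hence a general member of $|B|$ is a smooth irreducible curve $\Gamma$.

Let $u\in R(S,h)$ be the corresponding element of degree $a_1$, and put $\delta=h|_\Gamma$. The curve $\Gamma$ meets each chain at most once, transversally and on an end curve. So at each singular point $\CC^2/\mu_r$ that it passes through, its image on $S$ is the image of a coordinate axis. Semi-invariant functions on the axis extend to semi-invariant functions on $\CC^2$. This gives exact sequences
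\[
0\to\OO_S((n-a_1)h)\xrightarrow{\ u\ }\OO_S(nh)\to\OO_\Gamma(\lfloor n\delta\rfloor)\to0 .
\]
We have $H^1(S,\OO_S(nh))=0$ for all $n\in\ZZ$, by Kawamata--Viehweg vanishing, duality and $H^1(S,\OO_S)=0$. Thus $R(S,h)/(u)\cong R':=R(\Gamma,\delta)$. By Lemma~\ref{lem:lift}, it suffices to show that $R'$ has type $(a_2,a_3,a_4;d)$.

If $g\ge0$, adjunction gives $\delta=K_\Gamma+\sum(1-1/r_i)q_i$, where $q_i=\Gamma\cap E_{i,r_i-1}$. We conclude by Theorem~\ref{thm:wagreich}.

For No.~19, we have $\Gamma\cong\PP^1$ and $\delta=D|_\Gamma+\frac13(q_1+\dots+q_4)$ for four distinct points, with $D\cdot\Gamma=-1$. If $n=3i+j$ with $0\le j\le2$, then $\lfloor n\delta\rfloor$ has degree $i-j$. Choose a basis $z_1,z_2$ of $R'_3$ and a generator $t$ of $R'_4$. Then $R'$ is free over $\CC[z_1,z_2]$ with basis $1,t,t^2$. So it has type $(3,3,4;12)$.

For No.~22, the curve $\Gamma$ is elliptic and $\delta=\eta+\frac13q$, where $\eta=D|_\Gamma$ has degree $0$. We have $2\eta\sim\Gamma|_\Gamma\sim0$, because $\Gamma$ misses the curves $E_{i,r_i-1}$. On the other hand, $h$ has degree $2$ and so is not effective. Hence $R'_1=0$ and $\eta\not\sim0$. The dimensions of $R'_2,\dots,R'_7$ are therefore $1,1,1,1,2,2$. A generator $z_1$ of $R'_2$ vanishes only at $q$, and a generator $z_2$ of $R'_3=H^0(\eta+q)$ does not vanish there. So the normal two-dimensional ring $R'$ is finite and free over $\CC[z_1,z_2]$, of rank $2\cdot3\cdot\deg\delta=2$. The dimensions above show that its second basis element has degree $7$. So $R'$ has type $(2,3,7;14)$.
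\end{proof}

\section{Extracting curves through Du Val points}\label{sec:threefolds}

In this section $S$, $D$, $h$ and $C$ are any data satisfying the hypotheses of Proposition~\ref{introprop}. We write $p_i$ for the singular points of $S$, and also write $C$ for a smooth irreducible member of $|C|$. We construct a diagram
\[
\xymatrix@R=.5cm@C=1.1cm{
W\ar[d]\ar@{..>}[r] & W^+\ar[r]^{\rho} & X\ar[r]^{\varphi}\ar[dll] & Z\\
\PP^3
}
\]
in which the dotted arrow is a sequence of flops over $\PP^3$.

\subsection{A smooth model}

\begin{lem}\label{lem:W}
There is a projective birational morphism $W\to\PP^3$, with $W$ smooth, such that the following hold.
\begin{enumerate}
\item The strict transform of $S$ is $\tS$. It lies in $|-K_W|$, and $\tS|_{\tS}\sim D$.
\item The exceptional prime divisors are a divisor $G$ over the image of $C$, and divisors $P_{i,j}$ over $p_i$ for $1\le j\le r_i-1$. They satisfy $P_{i,j}|_{\tS}=E_{i,j}$.
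\end{enumerate}
\end{lem}

\begin{proof}
Fix a singular point and drop the index $i$. In analytic coordinates, $S$ is given by $xy=z^r$. Blow up the point, with exceptional divisor $P_1$. If $r=2$, this resolves $S$, and $P_1$ cuts out the conic $E_1$.

Suppose that $r\ge3$. In the chart $x=x_1z$, $y=y_1z$, the strict transform is $x_1y_1=z^{r-2}$. It is smooth outside this chart. It meets $P_1$ in the two end curves of the chain, and we may assume that these are $E_1=\{x_1=0\}$ and $E_{r-1}=\{y_1=0\}$. Blow up the smooth curve $E_{r-1}$, with exceptional divisor $P_2$. In the chart $y_1=y_2z$, the surface becomes $x_1y_2=z^{r-3}$, and again it is smooth elsewhere. The strict transform of $P_1$ now cuts out $E_1$ alone.

Continue until $E_{r-1}$ has been blown up $r-2$ times. The surface is then smooth, and the $j$-th exceptional divisor $P_j$ cuts out $E_j$. The first center is a double point of the surface, and the later centers are curves along which it has multiplicity $1$. So the surface remains anticanonical. The divisor $P_1$ has discrepancy $2$, and each later blowup adds $1$, so $P_j$ has discrepancy $j+1$.

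After doing this at every $p_i$, the normal bundle of $\tS$ is $4H-\sum(j+1)E_{i,j}=C+D$. Blowing up the smooth curve $C\subset\tS$ gives $W$.
\end{proof}

\subsection{Contracting the divisors over the singular points}

Put
\[
\Theta=\sum_{i,j}\frac{j}{r_i}P_{i,j},\qquad L=\tS+\Theta\sim-K_W+\Theta .
\]
Then $L|_{\tS}=h$. We use the same letters for strict transforms under flops.

\begin{lem}\label{lem:flops}
There is a sequence of flops over $\PP^3$, from $W$ to a smooth projective threefold $W^+$, such that $L$ is nef over $\PP^3$ on $W^+$. The flops are isomorphisms near $\tS$.
\end{lem}

\begin{proof}
The curves of $\tS$ contracted to points of $\PP^3$ are the $E_{i,j}$, and $D\cdot E_{i,j}\ge0$. So $-K_W=\tS$ is nef over $\PP^3$. It is also relatively big, since the morphism is birational. Hence an $L$-MMP over $\PP^3$ can be run, and it terminates \cite[Corollary 1.3.2]{BCHM}.

We show inductively that each step is a flop away from $\tS$. Such a flop preserves smoothness \cite[Theorem 6.15]{KM}, as well as properties (1) and (2) of Lemma~\ref{lem:W}. Let $\mathsf r$ be an extremal ray over $\PP^3$ with $L\cdot\mathsf r<0$. As $-K\cdot\mathsf r\ge0$, we have $\Theta\cdot\mathsf r<0$. So the curves in $\mathsf r$ lie in the support of $\Theta$. None of them lies in $\tS$, because $L\cdot E_{i,j}=0$.

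Suppose that $K\cdot\mathsf r<0$. By Mori's classification \cite{Mori}, the contraction of $\mathsf r$ is divisorial. It either sends its exceptional divisor to a point, or is the blowup of a smooth curve. That divisor is some $P_{i,j}$, and it is not sent to a point, since it contains $E_{i,j}$. A general fiber $\ell$ then satisfies $-K\cdot\ell=1$ and $P_{i,j}\cdot\ell=-1$. Hence $L\cdot\ell\ge1-j/r_i>0$, a contradiction.

Thus $\tS\cdot\mathsf r=0$, and the curves in $\mathsf r$ are disjoint from $\tS$. They cannot cover any $P_{i,j}$, because $P_{i,j}$ meets $\tS$. So the step is a flop away from $\tS$.
\end{proof}

\begin{lem}\label{lem:trivial}
On $W^+$, the restriction of $L$ to each $P_{i,j}$ is numerically trivial.
\end{lem}

\begin{proof}
We drop the index $i$. The restriction $L|_{P_j}$ is nef. By the Hodge index theorem, it suffices to find, on a resolution of $P_j$, a divisor of positive square that is orthogonal to $L$. The surface $P_j$ is smooth along $E_j=\tS|_{P_j}$, and the self-intersection of $E_j$ on it is $D\cdot E_j$. For $j=r-1$ this is $1$, so we can take $E_{r-1}$.

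Now let $j<r-1$, and assume the statement for $P_{j+1}$. The intersection $P_j\cap P_{j+1}$ contains a curve $\sigma$ through the point $E_j\cap E_{j+1}$. We have $\sigma\ne E_j$, because $P_{j+1}\cap\tS=E_{j+1}$. By assumption, $L\cdot\sigma=0$. On $P_j$ we have $E_j^2=0$ and $E_j\cdot\sigma>0$. So $nE_j+\sigma$ has the required properties for $n\gg0$.
\end{proof}

\begin{lem}\label{lem:X}
There is a birational morphism $\rho\colon W^+\to X$ over $\PP^3$ onto a projective terminal threefold, with $L\sim_\QQ\rho^*(-K_X)$. The image of $\tS$ is an anticanonical divisor isomorphic to $S$. We denote it by $S$. Then $\Cl(X)=\ZZ H\oplus\ZZ S$, and there are exact sequences
\begin{equation}\label{eq:restriction}
0\to\OO_X((n-1)S)\to\OO_X(nS)\to\OO_S(nh)\to0 .
\end{equation}
\end{lem}

\begin{proof}
Both $L$ and $L-K_{W^+}$ are nef and big over $\PP^3$. By the relative base point free theorem \cite[Theorem 3.24]{KM}, the divisor $L$ defines a contraction $\rho\colon W^+\to X$ over $\PP^3$. By Lemma~\ref{lem:trivial}, it sends each connected surface $\bigcup_jP_{i,j}$ to a point. It does not contract $G$, since $L$ has degree $1$ on a general fiber of $G$ over $C$. Therefore $\rho_*L\sim-K_X$ is $\QQ$-Cartier, and
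\[
K_{W^+}=\rho^*K_X+\Theta .
\]
All exceptional divisors of this resolution have positive discrepancy, so $X$ is terminal. The only exceptional divisor of $X\to\PP^3$ is $G$, and $-K_X\sim4H-G$. This gives the class group.

A contracted curve not contained in the support of $\Theta$ is disjoint from $\tS$ and from $\Theta$. So $\rho$ is an isomorphism near every point of $\tS\setminus\bigcup E_{i,j}$, and $\rho(\tS)$ has isolated singularities. The sheaves $\OO_X(-nK_X)$ are Cohen--Macaulay for all $n\in\ZZ$ \cite[Corollary 5.25]{KM}. Hence the successive quotients in \eqref{eq:restriction} are Cohen--Macaulay sheaves on $\rho(\tS)$. For $n=0$, this shows that $\rho(\tS)$ is normal, so it is isomorphic to $S$. For every $n$, it shows that the quotient is reflexive. The quotient agrees with $\OO_S(nh)$ on the smooth locus of $S$, hence everywhere.
\end{proof}

\subsection{The anticanonical model}

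\begin{prop}\label{prop:threefold}
Let $S$, $D$, $h$ and $C$ satisfy the hypotheses stated in Proposition~\ref{introprop}. Then $-K_X$ is nef and big, and $Z=\Proj R(X,-K_X)$ is a rational terminal Fano threefold with $\Cl(Z)\cong\ZZ^2$ and $(-K_Z)^3=h^2$. If $x_0$ is the section defining $S$, then $R(Z,-K_Z)/(x_0)\cong R(S,h)$.
\end{prop}

\begin{proof}
The restriction of $-K_X\sim S$ to $S$ is the ample divisor $h$. So $-K_X$ is nef, and every curve on which it is trivial is disjoint from $S$. By Lemma~\ref{lem:trivial}, we have $(-K_X)^3=L^2\cdot\tS=h^2>0$. The base point free theorem gives a birational morphism $\varphi\colon X\to Z$, with $-K_Z$ ample and $K_X=\varphi^*K_Z$.

A divisor contracted by $\varphi$ would be disjoint from $S$. Its class $\alpha H+\beta S$ would then satisfy $\alpha H+\beta h=0$ on $S$. Since $H$ and $h$ are independent, the class would be zero, which is absurd. So $\varphi$ is small. It follows that $Z$ is terminal, that $\Cl(Z)\cong\Cl(X)\cong\ZZ^2$, and that $R(Z,-K_Z)=R(X,-K_X)$. By construction, $Z$ is birational to $\PP^3$.

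Finally, Kawamata--Viehweg vanishing gives $H^1(X,\OO_X(nS))=0$ for $n\ge0$. The last assertion follows by taking global sections in \eqref{eq:restriction}.
\end{proof}

\section{Rational Fano hypersurfaces}\label{sec:main}

We can now combine the two constructions.

\begin{proof}[Proof of Theorem~\ref{main}]
For family No.~1, take a general determinantal quartic threefold. It is nodal and rational, with class group $\ZZ^2$; see \cite{Mella, BL}.

For any other family in the statement, consider its row in Table~\ref{table}. By Propositions~\ref{prop:quartic} and~\ref{prop:curve}, the corresponding quartic $S$ satisfies the hypotheses of Proposition~\ref{prop:threefold}. We obtain a rational terminal Fano threefold $Z$ with $\Cl(Z)\cong\ZZ^2$ and $R(Z,-K_Z)/(x_0)\cong R(S,h)$. By Proposition~\ref{prop:ring} and Lemma~\ref{lem:lift}, the ring $R(Z,-K_Z)$ has type $(1,a_1,a_2,a_3,a_4;d)$. So $Z$ is anticanonically embedded as a hypersurface of degree $d$ in $\PP(1,a_1,a_2,a_3,a_4)$.

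For Nos.~19 and 22 we have $a_1=2$, so $x_0$ spans $H^0(Z,-K_Z)$. For No.~53 we have $(-K_Z)^3=h^2=1/12$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[APZ]{APZ} C.~Araujo, D.~Paiva and S.~Zikas, \emph{On Gizatullin's Problem for quartic surfaces of Picard rank $2$}, arXiv preprint, 2024.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BL]{BL} J.~Blanc and S.~Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. \textbf{105} (2012), 1047--1075.

\bibitem[CP10]{CP10} I.~Cheltsov and J.~Park, \emph{Sextic double solids}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010, 75--132.

\bibitem[CP17]{CP17} I.~Cheltsov and J.~Park, \emph{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017), no.~1167.

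\bibitem[CPR]{CPR} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano $3$-fold hypersurfaces}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 175--258.

\bibitem[Duc]{Ducat} T.~Ducat, \emph{Constructing $\QQ$-Fano $3$-folds \`a la Prokhorov \& Reid}, arXiv:1610.01773.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[IF]{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 101--173.

\bibitem[Kal]{Kal} A.-S.~Kaloghiros, \emph{A classification of terminal quartic $3$-folds and applications to rationality questions}, Math. Ann. \textbf{354} (2012), 263--296.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mel]{Mella} M.~Mella, \emph{Birational geometry of quartic $3$-folds II: the importance of being $\QQ$-factorial}, Math. Ann. \textbf{330} (2004), 107--126.

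\bibitem[Mor]{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[PR]{PR} Yu.~Prokhorov and M.~Reid, \emph{On $\QQ$-Fano $3$-folds of Fano index $2$}, in: Minimal models and extremal rays, Adv. Stud. Pure Math. \textbf{70}, 2016, 397--420.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Wag]{Wag} P.~Wagreich, \emph{Algebras of automorphic forms with few generators}, Trans. Amer. Math. Soc. \textbf{262} (1980), 367--389.

\end{thebibliography}

\end{document}
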